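# Archimedes' principle for hard-core fluids in every dimension, uniformly in gravity and in the size of the body

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a rigid body immersed in a fluid of small hard molecules in equilibrium under gravity. We compute the free energy cost of inserting the body, with a relative error that is uniform in the strength of gravity and small as soon as the body is much larger than a molecule. This gives Archimedes' principle for Brownian liquid in every dimension, with the exact floating height and exponential bounds. It also gives the law of buoyancy at fixed gravity and for hard spheres at fixed energy. No knowledge of optimal packings or of the phase diagram is needed.

## 1. Introduction

**Previous results.** Burdzy, Chen and Pal [BCP] modelled a liquid by $N$ small hard balls performing reflected Brownian motions with downward drift $a$. They added one large ball with drift $a_*$. To my knowledge, their Theorem 5.3 is the best known Archimedes principle for a hard-core fluid.

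That theorem concerns discs of radius $\rho$ in the planar strip $(0,\infty)\times(-1,1)$, a large disc of radius $1/2$, and enough liquid to cover the large disc. For small $\rho$ and $a\ge a_0(\rho,N)$, with high probability:

- the large disc is within $\delta$ of the bottom if $\rho^2a_*/a\ge \pi/(4\sqrt{12})+\gamma$;
- its top is at most $\delta$ below the centre of the highest small disc if $\rho^2a_*/a\le \pi/(4\sqrt{12})-\gamma$.

The threshold $a_0$ is not quantified and the floating height is not identified. The proof uses the hexagonal packing, and the authors make higher dimensions conditional on information about sphere packing.

Burdzy and Małecki [BM] found the floating height of a macroscopic ball in an *ideal* gas, in any dimension, in the microcanonical ensemble. They leave the extension to hard spheres of positive radius for future research [BM, §1.2(ii)].

For fluids without an immersed body, the thermodynamic limit in a slowly varying field goes back to [GS, MP]. A quantitative local density approximation, for soft cores at fixed temperature, is proved in [JLM]. These results describe the total free energy. They do not resolve the effect of a small body, or the limit of close packing.

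**New results.**

1. Archimedes' principle holds for every $d\ge2$, for convex molecules and convex bodies, with the exact floating height and exponential bounds (Theorem 1).
2. The drift need only exceed a constant independent of $N$. The body need only be a large constant times bigger than a molecule. Neither condition can be dropped.
3. The formulation in [BCP] through the highest molecule has a sharp threshold at $a\asymp\log N$, and we find the constant (Corollary 2).
4. At fixed drift a compressible version of the law holds, also for nonconvex bodies (Theorem 4).
5. The equilibrium theorem of [BM] extends to hard spheres, at every density and every energy above the ground state (Theorem 5).

The central estimate is Theorem 3.

## 2. Model and results

Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{d-1}$ with $d\ge2$, where $x_1$ is the height. We write $|\cdot|$ for Lebesgue measure in the appropriate dimension, and $A^r=\{x:\operatorname{dist}(x,A)\le r\}$. The vessel is $V=(0,\infty)\times\Omega$, where $\Omega$ is a bounded Lipschitz domain.

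A molecule at $x$ is the set $x+\varepsilon S$, where $S$ is open and convex and $0\in S\subset B(0,1/2)$. Hard spheres correspond to $S=B(0,1/2)$. Points are *compatible* if their molecules are disjoint. Points at distance at least $\varepsilon$ are always compatible.

Let $\Delta$ be the translative packing density of $S$, and let $\kappa=\Delta/|S|$. Thus, for $\varepsilon=1$, the largest compatible set in a large cube $Q$ has $(\kappa+o(1))|Q|$ points. Put
$$\omega=\varepsilon^d/\kappa,\qquad v=N\omega,\qquad g=2a .$$
Then $v$ is the volume that the liquid occupies at close packing.

The body is a translate $K_0+y$ of a compact set $K_0$ whose lowest and highest points have heights $0$ and $\tau$. We assume that the set of $y$ with $K_0+y\subset\overline V$ has positive measure. We write $K_t$ for any such translate with $y_1=t$.

The equilibrium law of the body $Y$ and the molecules $X^1,\dots,X^N$ is
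$$\mathbb P\ \propto\ \exp\Big(-2a_*y_1-2a\sum_{i=1}^Nx^i_1\Big)\,dy\,dx^1\cdots dx^N, \tag{1}$$
restricted to nonoverlapping configurations in the vessel. By [BCP, Theorem 2.3], this is the unique stationary law of the reflected Brownian motions when the configuration space is connected. All our results concern (1) or its microcanonical analogue, so connectedness plays no role.

Let $T=\max_iX^i_1$. The *relative density* of the body is
$$\sigma=\frac{a_*\,\omega}{a\,|K_0|}>0 .$$

**Conventions.** Fix $d,S,\Omega$ and numbers $0<v_0\le v_1$, $g_0>0$, $R>0$ and $\theta\in(0,1/2)$. We always assume
$$v\in[v_0,v_1],\qquad g\ge g_0,\qquad \varepsilon\le\varepsilon_0 .$$
The constants $\varepsilon_0,c,C>0$, and those in $O(\cdot)$, depend only on the fixed data. In particular, they do not depend on $g$, $N$, $\sigma$ or the body.

### Strong gravity

Let $\varphi(s)=|K_0\cap\{x_1<s\}|/|K_0|$. Define
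$$\bar h=\frac{v+|K_0|}{|\Omega|},\qquad y_*=\max\Big\{0,\ \frac{v+\sigma|K_0|}{|\Omega|}-\varphi^{-1}(\sigma)\Big\}\quad(\sigma<1).$$
Here $\bar h$ is the level of an incompressible liquid when the body is fully submerged. At height $y_*$ the submerged fraction of the body equals $\sigma$, unless the liquid is too shallow to lift it.

**Theorem 1.** *Let $K_0$ be convex, with diameter at most $R$, inradius $r\ge\varepsilon$, and horizontal projection of measure at most $(1-2\theta)|\Omega|$. Put*
$$\Lambda=\frac{g|K_0|}{\omega},\qquad \eta=\frac\varepsilon r+\varepsilon^{1/4}+\frac{\log(2+g)}g .$$
*Then the following hold for $0<\delta\le1$.*

*(a) If $\sigma>1$, then $\mathbb P(Y_1\ge\delta)\le2\exp\{-\Lambda(\tfrac12(\sigma-1)\delta-C\eta)\}$.*

*(b) If $\sigma<1$, then $\mathbb P(Y_1+\tau\le\bar h-\delta)\le\exp\{-\Lambda((1-\sigma)\delta-C\eta)\}$.*

*(c) If $\sigma<1$, then $\mathbb P(|Y_1-y_*|\ge\delta)\le2\exp\{-\Lambda(c\,\sigma(1-\sigma)\delta^2-C\eta)\}$.*

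Note that $\Lambda\ge cg(r/\varepsilon)^d$. For a ball of radius $r$ among balls of radius $\rho$, the critical ratio is $a_*/a=\Delta\,(r/\rho)^d$. For $d=2$ and $r=1/2$ this is the ratio in [BCP].

**Corollary 2.** *Fix $v$, $\sigma<1$, $\delta>0$ and a body as in Theorem 1. Let $f>0$ be the height of the top of $K_{y_*}$ above the surface of an incompressible liquid of volume $v$. Let $N\to\infty$ with $g=g_N\ge g_0$. Then*
$$\mathbb P(T>Y_1+\tau+\delta)\to\begin{cases}0&\text{if }\ \liminf g/\log N>1/(f+\delta),\\ 1&\text{if }\ \limsup g/\log N<1/(f+\delta).\end{cases}$$

This is exactly the event in [BCP, Theorem 5.3(i)].

### Arbitrary gravity

For $\varepsilon=1$ and a bounded Borel set $A$, let
$$\Xi(A,s)=\sum_{n\ge0}\frac{e^{sn}}{n!}\int_{A^n}\mathbf 1\{\text{compatible}\}\,dx .$$
The pressure is $p(s)=\lim|Q|^{-1}\log\Xi(Q,s)$, the limit being taken along growing cubes [Ru, Ch. 3]. Put
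$$P_g(t)=\frac{p(gt)}{\kappa g},\qquad P_\infty(t)=\max(t,0).$$
We usually drop the subscript and write $P'$ for the right derivative. We do not assume that $p$ is differentiable.

Call a compact set $K\subset\overline V$ *admissible* if

- $b(K):=|(\partial K)^{2\varepsilon}|\le\varepsilon^{1/2}$, and
- every horizontal section of $K^\varepsilon$ has measure at most $(1-\theta)|\Omega|$.

The set $K$ may be empty, or a union of several bodies in arbitrary orientations. Define
$$\Phi_K(h)=\int_{V\setminus K}P(h-x_1)\,dx,\qquad F_g(K)=\max_{h\in\mathbb R}\{vh-\Phi_K(h)\},\qquad W_g(K)=F_g(K)-F_g(\varnothing).$$
The maximizer $h_K$ is unique (Lemma 9). For $g=\infty$, $h_K$ is the level and $F_\infty(K)$ is the potential energy of an incompressible liquid surrounding $K$.

On the microscopic side, let $A_K=\{x:x+\varepsilon S\subset V\setminus K\}$ and
$$d\nu=\varepsilon^{-d}e^{-gx_1}dx,\qquad Z_n(A)=\frac1{n!}\int_{A^n}\mathbf 1\{\text{compatible}\}\,d\nu^{\otimes n}.$$
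Let $\mathbb P_K$ be the law of $N$ molecules with partition function $Z_N(A_K)$. It is the conditional law of the fluid given that the body occupies $K$.

**Theorem 3.** *Let $K$ be admissible.*

*(a) The cost of inserting $K$ is*
$$\frac\omega g\log\frac{Z_N(A_\varnothing)}{Z_N(A_K)}=W_g(K)+O\Big(b(K)+\min\{\varepsilon^{1/4}|K|,\ \varepsilon^{1/2}\}\Big).$$

*(b) Let $Q$ be an axis-parallel box, let $N_Q=\#\{i:X^i\in Q\}$, and let $0<\delta\le1$. Then*
$$\mathbb P_K\Big(\Big|\omega N_Q-\int_{Q\cap V\setminus K}P'(h_K-x_1)\,dx\Big|\ge\delta\Big)\le2\exp\Big\{-\frac g\omega\big(c\delta^2-C\varepsilon^{1/2}\big)\Big\}.$$

*(c) For $s\ge0$,*
$$\mathbb P_K\big(|T-h_K-g^{-1}\log(N/g)|>C\varepsilon^{1/4}+s\big)\le Ce^{-gs}.$$

By (b), $P'(h_K-x_1)$ is the density of the fluid relative to close packing. The mean density of the fluid displaced by the body at height $t$ is therefore
$$\varrho_g(t)=\frac1{|K_0|}\int_{K_t}P'(h_{K_t}-x_1)\,dx .$$

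**Theorem 4.** *Fix $g,v,\sigma\in(0,\infty)$ and let $N\to\infty$.*

*(a) Let $K_0$ be the closure of a fixed bounded Lipschitz domain, with horizontal projection contained in $\Omega$. Then $\varrho_g$ decreases continuously and strictly from $\varrho_g(0)<1$ to $0$. Put $y_g=0$ if $\sigma\ge\varrho_g(0)$, and otherwise define $y_g$ by $\varrho_g(y_g)=\sigma$. For each $\delta>0$, $\mathbb P(|Y_1-y_g|\ge\delta)$ is exponentially small in $N$.*

*(b) Let $K_0$ be convex and depend on $N$, with $\operatorname{diam}K_0\to0$ and $r/\varepsilon\to\infty$. Then $Y_1$ converges in probability to the unique minimizer of $\sigma t+P(h_\varnothing-t)$ over $t\ge0$.*

In (b) the body finds the height at which the fluid density crosses $\sigma$. It sinks if there is no such height.

**Sharpness.** By Theorem 4(a), at any fixed $g$ some bodies with $\sigma<1$ sink, however deep the liquid is. So Theorem 1 needs $g$ to be large.

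It also needs $r/\varepsilon$ to be large. If the body is a copy of a spherical molecule and $a_*=a$, then $\sigma=1/\Delta>1$. But the body is then exchangeable with the molecules, so $\mathbb P(Y_1<\delta)\le C(\delta+\varepsilon)$.

### Fixed energy

Give each molecule mass $\omega$, give the body mass $\sigma|K_0|$, and take unit gravitational acceleration. Up to a constant, the potential energy is
$$H=\sigma|K_0|\,y_1+\omega\sum_ix^i_1 .$$
In the microcanonical ensemble with total energy $E$, the positions have the law
$$\mathbb P^E\ \propto\ (E-H)_+^{m_N}\,dy\,dx,\qquad m_N=\tfrac12d(N+1)-1,$$
on nonoverlapping configurations. When $S$ and $K_0$ are balls, this is the ensemble of [BM] with hard spheres in place of point particles. Let
$$E_0=\min_{t\ge0}\{\sigma|K_0|t+F_\infty(K_t)\}$$
be the hydrostatic ground state energy.

**Theorem 5.** *Fix $v$, $\sigma$, a body as in Theorem 4(a), and $E>E_0$. There is a unique $g\in(0,\infty)$ such that, with $h=h_{K_{y_g}}$,*
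$$E=\frac{d\,v}{2g}+\sigma|K_0|y_g+\int_{V\setminus K_{y_g}}x_1P_g'(h-x_1)\,dx. \tag{2}$$
*Under $\mathbb P^E$, as $N\to\infty$, we have $Y_1\to y_g$ in probability. For every axis-parallel box $Q$, also in probability,*
$$\omega N_Q-\int_{Q\cap V\setminus(K_0+Y)}P_g'(h-x_1)\,dx\to0 .$$

## 3. Grand canonical estimates

For disjoint sets $A,A'$,
$$Z_n(A\cup A')\le\sum_kZ_k(A)Z_{n-k}(A'),\quad\text{with equality if }\operatorname{dist}(A,A')\ge\varepsilon. \tag{3}$$
In the same way, $\log\Xi(\cdot,s)$ is monotone and subadditive, and it is additive on sets at distance at least $1$.

**Lemma 6.** *For $g<\infty$, the function $P$ is strictly convex and $0<P'<1$. Moreover, $0\le P(t)\le e^{gt}/(\kappa g)$ for all $t$, and $P(t)\ge t-Cg^{-1}\log(2+gt)$ for $t\ge0$.*

*Proof.* We have $1\le\Xi(Q,s)\le\exp(e^s|Q|)$. The first two $s$-derivatives of $\log\Xi(Q,s)$ are the mean and the variance of the number of points. Hence $p$ is convex, $0\le p\le e^s$ and $0\le p'\le\kappa$.

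The lower bound is the classical free-volume argument. Compatibility means $\|x-y\|\ge1$ in the norm whose unit ball is $S-S$. For $s\ge0$ put $\gamma=1/(2+s)$. Dilate a largest compatible subset of a cube by $1+2\gamma$, and let each point move freely within $\|\cdot\|$-distance $\gamma$. The points remain compatible, so
$$p(s)\ge\kappa(1+2\gamma)^{-d}\big(s+\log(\gamma^d|S-S|)\big)\ge\kappa s-C\log(2+s).$$

For strict convexity, place $c|Q|$ disjoint balls of radius $2$ in $Q$. Let $D_i$ be concentric balls of a fixed radius less than $1/2$, so small that each holds at most one point. Given the configuration outside $\bigcup D_i$, the occupation numbers of the $D_i$ are independent.

By subadditivity, the shell between $D_i$ and its ball of radius $2$ is empty with probability at least $\exp(-e^s|B(0,2)|)$. In that case $D_i$ is occupied with odds $e^s|D_i|$. So the variance is at least $c(s)|Q|$, with $c(s)$ positive and continuous. Thus $p$ is strictly convex, which forces $0<p'<\kappa$. ∎

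Consequently, uniformly in $g\in[g_0,\infty]$, we have $P(t)\to0$ as $t\to-\infty$ and $P(t)\to\infty$ as $t\to\infty$. For $h$ in a bounded interval and $x_1\ge-1$, we also have
$$P(h-x_1)\le Ce^{-g_0x_1}. \tag{4}$$

The next lemma requires no regularity of the set. Its lower bound is a continuum version of the infimum rule derived from Shearer's inequality; see [DFR].

**Lemma 7.** *For every bounded Borel set $A$,*
$$p(s)|A|\le\log\Xi(A,s)\le p(s)|A^1| .$$

*Proof.* Write $L=\log\Xi(\cdot,s)$ and fix a cubic grid. We use Finner's inequality [Fi]: if each of finitely many independent variables is an argument of exactly $k$ of the nonnegative functions $f_i$, then
$$\mathbb E\prod_if_i\le\prod_i(\mathbb Ef_i^k)^{1/k}.$$

Let $Q$ be a cube made of grid cells. Let $A_i\subset Q$ be unions of cells that cover each cell of $Q$ exactly $k$ times. A Poisson process of intensity $e^s$ is compatible in $A_i$ with probability $e^{-e^s|A_i|}\Xi(A_i,s)$. Compatibility in $Q$ implies compatibility in every $A_i$. Since $\sum|A_i|=k|Q|$, Finner's inequality gives
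$$kL(Q)\le\sum_iL(A_i). \tag{5}$$

Let $B$ be a union of $k$ cells. Suppose that $n$ grid translates $B+x$ meet $Q$, and that $n'$ of them lie in $Q$. As $Q$ grows, both $n$ and $n'$ are asymptotic to $k|Q|/|B|$.

Applying (5) to the sets $Q\cap(B+x)$ gives $kL(Q)\le nL(B)$. Hence $L(B)\ge p|B|$. This extends to bounded Borel sets by approximation in measure, because $|L(A)-L(B)|\le e^s|A\triangle B|$.

Now take $B\supset A^1$. The $n$ sets $Q\setminus(B+x)$ cover each cell exactly $n-k$ times. If $B+x\subset Q$, then $L(Q\setminus(B+x))+L(A)\le L(Q)$. So (5) gives
$$(n-k)L(Q)\le nL(Q)-n'L(A).$$
Hence $L(A)\le kL(Q)/n'\to p|B|$. Since $A^1$ is compact, refining the grid lets $|B|$ tend to $|A^1|$. ∎

For $A\subset V$ define
$$\Psi(A,h)=\frac\omega g\log\sum_ne^{ghn}Z_n(A).$$

**Lemma 8.** *Let $\ell=\varepsilon^{1/2}$. For every Borel set $A\subset V$ and every $h$,*
$$\frac1{1+\ell}\int_AP(h-x_1-\ell)\,dx\le\Psi(A,h)\le(1+2\ell)\int_{A^\varepsilon}P(h-x_1+2\ell)\,dx .$$

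*Proof.* For $B\subset V\cap\{t\le x_1<t+\ell\}$, Lemma 7, scaling and monotonicity in the activity give
$$P(h-t-\ell)|B|\le\Psi(B,h)\le P(h-t)|B^\varepsilon| .$$
Therefore
$$\int_BP(h-x_1-\ell)\,dx\le\Psi(B,h)\le\int_{B^\varepsilon}P(h-x_1+2\ell)\,dx .$$

For the upper bound, cut $A$ into horizontal slabs of thickness $\ell$ and use (3). Then average over the vertical offset of the slabs. On average, a point lies within $\varepsilon$ of $1+2\varepsilon/\ell=1+2\ell$ slabs.

For the lower bound, use slabs of thickness $\ell$ separated by gaps of thickness $\varepsilon$, together with the equality case of (3). A given point lies in a slab for a fraction $\ell/(\ell+\varepsilon)=1/(1+\ell)$ of the offsets. ∎

Let $K$ be admissible, and let $D$ be $\mathbb R^d$, an axis-parallel box, or the complement of such a box. The sets $A_K\cap D$ and $(A_K\cap D)^\varepsilon$ differ from $D\cap V\setminus K$ only inside $V^\varepsilon\cap(\partial V\cup\partial K\cup\partial D)^\varepsilon$. So Lemma 8 and (4) give, for bounded $h$,
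$$\Psi(A_K\cap D,h)=\int_{D\cap V\setminus K}P(h-x_1)\,dx+O(\varepsilon^{1/2}). \tag{6}$$
Here the shifts of $h$ cost $O(\ell)$, because $\int_VP'(h-x_1)\,dx=|\Omega|P(h)$.

## 4. Hydrostatics

Put $\zeta=g^{-1}\log(2+g)$. For bounded $h\ge0$, Lemma 6 gives
$$\sup_{t\le h}|P_g(t)-P_\infty(t)|\le\int_{-\infty}^h|P_g'-P_\infty'|=2P_g(0)+h-P_g(h)\le C\zeta. \tag{7}$$

**Lemma 9.** *Let $g\in[g_0,\infty]$ and $\Phi(h)=\int_0^\infty P(h-t)\alpha(t)\,dt$, where $\theta|\Omega|\le\alpha\le|\Omega|$. Then $\Phi$ is convex and $\Phi'$ is $|\Omega|$-Lipschitz. The equation $\Phi'=v$ has a unique solution $\hat h_g$, and $|\hat h_g|\le C$. Moreover,*
$$\Phi''\ge c\ \text{ a.e. on }[\hat h_g-c,\infty),\qquad|\hat h_g-\hat h_\infty|\le C\zeta .$$

*Proof.* We have $\Phi'(h)=\int_0^\infty P'(h-t)\alpha(t)\,dt$. Since $P'$ is nondecreasing, for $-\infty\le h<h'$,
$$\theta|\Omega|\,(P(h')-P(h))\le\Phi'(h')-\Phi'(h)\le|\Omega|\,(P(h')-P(h)).$$
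So $\Phi'$ is Lipschitz and increases from $0$ to $\infty$. Any solution of $\Phi'=v$ satisfies $v_0/|\Omega|\le P(\hat h_g)\le v_1/(\theta|\Omega|)$, and hence $|\hat h_g|\le C$.

Put $c_0=v_0/(2|\Omega|)$. Then $P(\hat h_g-c_0)\ge c_0$, while $P(-C')\le c_0/2$ for a suitable constant $C'$. By convexity, $P'\ge c$ on $[\hat h_g-c_0,\infty)$. This gives the bound on $\Phi''$ and uniqueness.

By (7), $|\Phi_g'-\Phi_\infty'|\le C\zeta$ on bounded intervals. The last claim follows by applying the bound $\Phi''\ge c$ to whichever of $\Phi_g,\Phi_\infty$ has the smaller root $\hat h$. ∎

Let $J_K(h)=\int_KP(h-x_1)\,dx$. This function is convex and $C^1$, with $0\le J_K'\le|K|$.

For $0\le s\le1$, Lemma 9 applies to $\Phi_\varnothing-sJ_K$; call the root $h_s$. Since $\Phi_\varnothing'(h_s)-v=sJ_K'(h_s)$, we have $0\le h_s-h_\varnothing\le C|K|$. The function
$$s\mapsto\max_h\{vh-\Phi_\varnothing(h)+sJ_K(h)\}$$
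is convex and has subgradient $J_K(h_s)$ at $s$. Hence $W_g(K)=\int_0^1J_K(h_s)\,ds$. It follows that $0\le W_g(K)\le C|K|$ and
$$W_g(K)=J_K(h_K)+O(|K|^2)=J_K(h_\varnothing)+O(|K|^2). \tag{8}$$
The same formula, with (7) and Lemma 9, gives
$$|W_g(K)-W_\infty(K)|\le C\zeta|K|. \tag{9}$$

## 5. A fixed number of molecules

For a small body, the error in (6) is much larger than $W_g(K)$. To get around this, we compute the cost of adding a single molecule.

Fix an admissible $K$ and write $A=A_K$ and $Z_n=Z_n(A)$. Define $\lambda_n$ by
$$Z_{n+1}/Z_n=e^{-g\lambda_n}.$$
Every horizontal section of $A$ at height at least $\varepsilon$ has measure at least $\theta|\Omega|-C\varepsilon\ge\alpha_0:=\theta|\Omega|/2$.

Let $\mathbb E_j$ denote expectation for $j\ge1$ molecules in $A$. For such a configuration, let $T$ be the greatest height and put
$$U=\{x\in A:\ x_1>T,\ x\text{ is compatible with the configuration}\}.$$
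Separating the lowest $j$ molecules from the others gives
$$Z_{j+k}=Z_j\,\mathbb E_j[Z_k(U)]. \tag{10}$$
Since $A\cap\{x_1>T+\varepsilon\}\subset U\subset V\cap\{x_1>T\}$,
$$\alpha_0\,\varepsilon^{-d}g^{-1}e^{-g(T+\varepsilon)}\le\nu(U)\le|\Omega|\,\varepsilon^{-d}g^{-1}e^{-gT}. \tag{11}$$

**Lemma 10.** *If $v_0/4\le n\omega\le n'\omega\le4v_1$, then*
$$\lambda_{n'}\le\lambda_n+C\big((n'-n)\omega+\varepsilon\log(1/\varepsilon)\big).$$

*Proof.* **Case $g\varepsilon\le1$.** We use Ginibre's argument [Gi], applied only to the highest molecules. This restriction makes the estimate uniform in $g$.

The points of $U$ that are incompatible with a given point have $\nu$-measure at most $\beta=|B(0,1)|e^{-gT}$. By (11), $\nu(U)/\beta\ge c/(g\omega)$. Choose $m=\lfloor c_1/(g\omega)\rfloor$, with $c_1$ so small that
$$2m\beta\le\nu(U),\qquad m\omega\le v_0/8 .$$
Since $g\omega\le\varepsilon^{d-1}/\kappa$ is small, we have $m\ge c_1/(2g\omega)\ge2$.

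For $k$ molecules in $U$, let $\Gamma$ be the $\nu$-measure of the set of points of $U$ compatible with all of them. Let $\langle\cdot\rangle_k$ denote the Gibbs average over these $k$ molecules. Then
$$r_k:=\frac{(k+1)Z_{k+1}(U)}{Z_k(U)}=\langle\Gamma\rangle_k\ge\nu(U)-k\beta .$$
In particular, $r_{m-1}\ge(m+1)\beta$. Inserting two molecules gives
$$r_{m-1}r_m\ge\langle\Gamma(\Gamma-\beta)\rangle_{m-1}\ge r_{m-1}(r_{m-1}-\beta).$$
Thus $r_m/r_{m-1}\ge m/(m+1)$, that is,
$$Z_m(U)^2\le(1+1/m)^2\,Z_{m-1}(U)Z_{m+1}(U).$$
Use (10) with $j=n-m$ and the Cauchy–Schwarz inequality. We obtain $Z_n^2\le(1+1/m)^2Z_{n-1}Z_{n+1}$, so
$$\lambda_n-\lambda_{n-1}\le\frac2{gm}\le C\omega .$$
This holds throughout the stated range, and summing proves the claim.

**Case $g\varepsilon>1$.** Let $k=n'-n\ge1$, and use (10) with $j=n$. Put $w=\nu(U)$ and $l=(k|B(0,1)|+1)\varepsilon^d/\alpha_0$.

Any $k$ or fewer molecules leave a volume of at least $\varepsilon^d$ available in $A\cap\{T+\varepsilon<x_1<T+\varepsilon+l\}$. By (11) and $g>1$, for $0\le i\le k$,
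$$\frac{Z_{i+1}(U)}{Z_i(U)}\ge\frac{e^{-g(T+\varepsilon+l)}}{k+1}\ge\chi w,\qquad\text{where }\ \chi:=\frac{\varepsilon^de^{-g(\varepsilon+l)}}{|\Omega|(k+1)} .$$
Also $Z_k(U)\le w^k$. Hence $(\chi w)^k\le Z_k(U)$ and $Z_{k+1}(U)\ge\chi Z_k(U)^{1+1/k}$. Two applications of Jensen's inequality give
$$e^{-g\lambda_{n'}}=\frac{\mathbb E_nZ_{k+1}(U)}{\mathbb E_nZ_k(U)}\ge\chi\big(\mathbb E_nZ_k(U)\big)^{1/k}\ge\chi^2\,\mathbb E_nw=\chi^2e^{-g\lambda_n}.$$
Finally, $g^{-1}\log(1/\chi)\le C(k\omega+\varepsilon\log(1/\varepsilon))$, because $k\le C\varepsilon^{-d}$ and $1/g<\varepsilon$. ∎

**Proposition 11.** *For $|n-N|\omega\le c$,*
$$|\lambda_n-h_K|\le C\big(\varepsilon^{1/4}+|n-N|\omega\big). \tag{12}$$
*Moreover,*
$$-\frac\omega g\log Z_N=F_g(K)+O(\varepsilon^{1/2}). \tag{13}$$

*Proof.* Let
$$M(h)=\max_n\Big\{hn\omega+\frac\omega g\log Z_n\Big\},$$
and let $n_h$ be a maximizer. One exists because $Z_n\le\nu(V)^n/n!$. Clearly $M(h)\le\Psi(A,h)$. Summing a geometric series gives
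$$\Psi(A,h-\varepsilon)\le M(h)-\frac\omega g\log(1-e^{-g\varepsilon})\le M(h)+C\varepsilon^d\log(1/\varepsilon).$$
So by (6), $M(h)=\Phi_K(h)+O(\varepsilon^{1/2})$ for bounded $h$.

We have $M(h\pm\varepsilon^{1/4})\ge M(h)\pm\varepsilon^{1/4}n_h\omega$. Since $\Phi_K'$ is Lipschitz, it follows that
$$n_h\omega=\Phi_K'(h)+O(\varepsilon^{1/4}). \tag{14}$$
If $n_h\ge1$, comparing it with its two neighbours gives $\lambda_{n_h-1}\le h\le\lambda_{n_h}$.

Put $s=\varepsilon^{1/4}+|n-N|\omega$, $h_\pm=h_K\pm C_1s$ and $n_\pm=n_{h_\pm}$. Recall that $\Phi_K'(h_K)=N\omega$. Take $C_1$ large, and then $c$ and $\varepsilon_0$ small. Lemma 9 and (14) give
$$n_-\le n\le n_+,\qquad(n_+-n_-)\omega\le Cs,$$
and all these indices lie in the range of Lemma 10. Therefore
$$\lambda_n\le\lambda_{n_--1}+Cs\le h_K+Cs,\qquad\lambda_n\ge\lambda_{n_+}-Cs\ge h_K-Cs .$$
This is (12).

Let $n_0=n_{h_K}$. Then $|n_0-N|\omega\le C\varepsilon^{1/4}$ by (14). Summing (12) between $n_0$ and $N$ gives
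$$-\frac\omega g\log Z_N=-\frac\omega g\log Z_{n_0}+h_K(N-n_0)\omega+O(\varepsilon^{1/2})=vh_K-M(h_K)+O(\varepsilon^{1/2}).$$
This is (13). ∎

## 6. Proof of Theorem 3

**(a)** If $|K|\ge\varepsilon^{1/4}$, apply (13) to $K$ and to $\varnothing$.

Suppose that $|K|<\varepsilon^{1/4}$. Put
$$B=A_\varnothing\setminus A_K,\qquad B^-=K\setminus(\partial K)^{2\varepsilon}.$$
Then $B^-\subset B\subset K^{\varepsilon/2}$ and $\operatorname{dist}(B^-,A_K)\ge\varepsilon$. By (3),
$$\sum_kZ_k(B^-)\frac{Z_{N-k}(A_K)}{Z_N(A_K)}\le\frac{Z_N(A_\varnothing)}{Z_N(A_K)}\le\sum_kZ_k(B)\frac{Z_{N-k}(A_K)}{Z_N(A_K)} .$$

Molecules placed at points of $B$ lie in $K^\varepsilon$. So $Z_k(B)=0$ unless $k\omega\le C\varepsilon^{1/4}$, which in particular forces $k<N$. For these $k$, (12) gives
$$\frac{Z_{N-k}(A_K)}{Z_N(A_K)}=\exp\big\{gk\big(h_K+O(\varepsilon^{1/4})\big)\big\}.$$
Hence
$$\Psi(B^-,h_K-C\varepsilon^{1/4})\le\frac\omega g\log\frac{Z_N(A_\varnothing)}{Z_N(A_K)}\le\Psi(B,h_K+C\varepsilon^{1/4}).$$

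Both $B^-$ and $B^\varepsilon$ differ from $K$ only inside $(\partial K)^{2\varepsilon}$. By Lemma 8, both outer expressions equal
$$J_K(h_K)+O\big(b(K)+\varepsilon^{1/4}|K|\big).$$
Now apply (8), using $|K|^2\le\varepsilon^{1/4}|K|$.

**(b)** Write $h=h_K$, and let $I$ be the integral in the statement. For $|s|\le1$, (3), (6) and (13) give
$$\begin{aligned}\frac\omega g\log\mathbb E_Ke^{gsN_Q}&\le\Psi(A_K\cap Q,h+s)+\Psi(A_K\setminus Q,h)-\Phi_K(h)+C\varepsilon^{1/2}\\&\le\int_{Q\cap V\setminus K}\big(P(h+s-x_1)-P(h-x_1)\big)\,dx+C\varepsilon^{1/2}\\&\le sI+\tfrac12|\Omega|s^2+C\varepsilon^{1/2}.\end{aligned}$$
For the last step, the first-order Taylor remainder of $P$ is nonnegative. Its integral over all of $V$ is $\Phi_\varnothing(h+s)-\Phi_\varnothing(h)-s\Phi_\varnothing'(h)$, which is at most $|\Omega|s^2/2$. Chernoff's bound with $s=\pm\delta/\max(1,|\Omega|)$ proves (b).

**(c)** A union bound gives
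$$\mathbb P_K(T>t)\le\frac{Z_{N-1}}{Z_N}\,\nu(V\cap\{x_1>t\})\le C\,\frac Ng\,e^{g(\lambda_{N-1}-t)}.$$
By (10) and (11),
$$e^{-g\lambda_N}=\mathbb E_N\,\nu(U)\ge c\,\frac Ng\,e^{-g(t+\varepsilon)}\,\mathbb P_K(T<t).$$
Insert (12) into both inequalities. ∎

## 7. The position of the body

**Lemma 12.** *Suppose that $Y_1$ has a density on $[0,\infty)$ proportional to $e^{-\Lambda(u+e)}$, where $u$ is convex and $|e|\le\eta_0$. Suppose that $y\ge0$ and that $u(t)-u(y)\ge\gamma$ for all $t\ge0$ with $|t-y|\ge\delta$. Then*
$$\mathbb P(|Y_1-y|\ge\delta)\le2e^{-\Lambda(\gamma/2-2\eta_0)}.$$

*Proof.* If $|t-y|\ge\delta$, convexity gives $u((t+y)/2)\le u(t)-\gamma/2$. So the density at $t$ is at most $e^{-\Lambda(\gamma/2-2\eta_0)}$ times the density at $(t+y)/2$. Integrate in $t$. ∎

Under (1), $Y$ has density proportional to $e^{-\Lambda\sigma y_1}Z_N(A_{K_0+y})$. The set of allowed $y'$ does not depend on $y_1$, and $W_g(K_0+y)$ does not depend on $y'$. So if the $K_t$ are admissible, Theorem 3(a) shows that $Y_1$ has density proportional to
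$$\exp\Big\{-\Lambda\Big(u_g(t)+O\Big(\frac{b(K_0)}{|K_0|}+\varepsilon^{1/4}\Big)\Big)\Big\},\qquad u_g(t):=\sigma t+\frac{W_g(K_t)}{|K_0|}. \tag{15}$$

We have
$$F_g(K_t)=\max_h\{vh-\Phi_\varnothing(h)+J_{K_0}(h-t)\}.$$
Each function under the maximum is convex in $t$, and strictly convex if $g<\infty$. Since the maximum is attained, the same holds for $u_g$.

The maximizer $h_{K_t}$ is unique and bounded, hence continuous in $t$. So $\sigma-\varrho_g$ is a continuous subgradient of $u_g$, and
$$u_g'(t)=\sigma-\varrho_g(t),\qquad g\in[g_0,\infty]. \tag{16}$$

### Proof of Theorem 1

By Steiner's formula and the monotonicity of surface area for convex sets, $b(K_0)\le C\varepsilon$. Likewise, the projection of $K_0^\varepsilon$ has measure at most $(1-2\theta)|\Omega|+C\varepsilon$. So all $K_t$ are admissible.

Comparing $K_0$ with its dilates about the centre of an inscribed ball gives
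$$b(K_0)\le\big((1+2\varepsilon/r)^d-(1-2\varepsilon/r)_+^d\big)|K_0|\le C|K_0|\,\varepsilon/r .$$
By (9) and (15), the density of $Y_1$ is proportional to $\exp\{-\Lambda(u_\infty+O(\eta))\}$.

Let $s(t)=h_{K_t}-t$, computed at $g=\infty$. Then $u_\infty'(t)=\sigma-\varphi(s(t))$, and the equation $\Phi_{K_t}'(h_{K_t})=v$ reads
$$t=\frac{v+|K_0|\varphi(s)}{|\Omega|}-s. \tag{17}$$
The right side has slope in $[-1,-2\theta]$. So (17) defines $s(t)$ for all real $t$, and $s'\le-1$ almost everywhere.

**(a)** We have $u_\infty'\ge\sigma-1$. Apply Lemma 12 with $y=0$.

**(b)** For $0\le t\le\bar h-\tau$, (17) gives $s(t)=\bar h-t\ge\tau$, so $u_\infty'(t)=\sigma-1$. Hence for $t\le\bar h-\tau-\delta$, the density at $t$ is at most $e^{-\Lambda((1-\sigma)\delta-C\eta)}$ times the density at $t+\delta$. Integrate in $t$.

**(c)** By Brunn's theorem, $\varphi'$ is unimodal on $(0,\tau)$. Hence $\varphi'\ge\min(\varphi,1-\varphi)/R$ there. With $s_0=\varphi^{-1}(\sigma)$, it follows that
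$$|\varphi(s)-\sigma|\ge c\,\sigma(1-\sigma)\min(|s-s_0|,1).$$
Let $t_0$ correspond to $s_0$ in (17), so that $y_*=\max(t_0,0)$. Then $u_\infty'(t)$ has the sign of $t-t_0$, and
$$|u_\infty'(t)|\ge c\,\sigma(1-\sigma)\min(|t-t_0|,1).$$
Thus $u_\infty(t)-u_\infty(y_*)\ge c\,\sigma(1-\sigma)\delta^2$ whenever $t\ge0$ and $|t-y_*|\ge\delta$. Apply Lemma 12. ∎

### Proof of Corollary 2

By passing to subsequences, we may assume that $g\to\infty$ or that $g$ is bounded.

Suppose that $g\to\infty$. Theorem 1(c) gives $Y_1\to y_*$ in probability. By Theorem 3(c) and Lemma 9, $T-g^{-1}\log N$ converges in probability to the incompressible level $y_*+\tau-f$. So
$$T-Y_1-\tau-\delta=g^{-1}\log N-(f+\delta)+o_{\mathbb P}(1),$$
and both claims follow.

Suppose that $g$ is bounded, which can occur only in the second case. Theorem 3(c) gives $T\to\infty$ in probability. Since $u_g(t)=\sigma t+O(1)$, Lemma 12 shows that $Y_1$ is tight. So the probability tends to $1$. ∎

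**Recovering the planar theorem.** For a submerged or floating body, (17) and Lemma 9 give $h_{K_t}\le\bar h+C\zeta$. If $a\ge\delta^{-1}\log N$, Theorem 3(c) therefore gives $T\le\bar h+3\delta/4$ with probability tending to $1$. Together with Theorem 1(b), this yields [BCP, Theorem 5.3(i)] with $a_0=\delta^{-1}\log N$. Theorem 1(a) yields part (ii) of that theorem with $a_0$ independent of $\rho$ and $N$. Here $v=\sqrt{12}\rho^2N$ is bounded above, as it is in the proof in [BCP].

### Proof of Theorem 4

**(a)** We have $b(K_0)=O(\varepsilon)$, with a constant depending on $K_0$. The projection of $K_0$ is a compact subset of $\Omega$. So the $K_t$ are admissible for a suitable $\theta$ and all small $\varepsilon$.

By (16) and strict convexity, $\varrho_g$ is continuous and strictly decreasing. Lemma 6 and the boundedness of $h_{K_t}$ give $\varrho_g(0)<1$ and $\varrho_g(\infty)=0$. Thus $y_g$ is the unique minimizer of $u_g$. Apply Lemma 12 to (15), noting that $\Lambda$ is proportional to $N$.

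**(b)** By (8), uniformly in $t$,
$$u_g(t)=\sigma t+P(h_\varnothing-t)+O(\operatorname{diam}K_0).$$
The main term is strictly convex and tends to infinity. As in the proof of Theorem 1, the error in (15) is $O(\varepsilon/r+\varepsilon^{1/4})$, which tends to $0$. Also $\Lambda\to\infty$. Apply Lemma 12. ∎

## 8. Proof of Theorem 5

The law (1) is proportional to $e^{-gH/\omega}$. Denote it by $\mathbb P_g$, and let
$$\mathcal Z_N(g)=\int e^{-g\sigma|K_0|y_1/\omega}Z_N(A_{K_0+y})\,dy .$$
By (13) and Laplace's method, $\omega\log\mathcal Z_N(g)$ converges for every $g>0$ to
$$\begin{aligned}G(g)&=-g\min_{t\ge0}\{\sigma|K_0|t+F_g(K_t)\}\\&=\max_{t\ge0}\ \min_{\mu\in\mathbb R}\Big\{\frac1\kappa\int_{V\setminus K_t}p(\mu-gx_1)\,dx-\mu v-g\sigma|K_0|t\Big\}.\end{aligned}$$
The function $G$ is convex, being a limit of convex functions.

The expression in braces and its $g$-derivative are jointly continuous in $(g,t,\mu)$. This follows by dominated convergence, because $p'$ is continuous outside a countable set and $p'(s)\le p(s+1)\le e^{s+1}$.

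The inner optimizer $\mu=gh_{K_t}$ is unique and locally bounded. So is the outer optimizer $t=y_g$, since $\sigma y_g\le u_g(0)\le C$. Applying the envelope theorem twice, we find that $G$ is $C^1$. Moreover, $\mathcal H(g):=-G'(g)$ is the sum of the last two terms of (2).

The function $\mathcal H$ is continuous, nonnegative and nonincreasing. By (4), (7) and Lemma 9, $F_g(K_t)\to F_\infty(K_t)$ uniformly in $t$ as $g\to\infty$. So $G(g)/g\to-E_0$, and by convexity $\mathcal H(g)\to E_0$. Therefore $dv/(2g)+\mathcal H(g)$ decreases continuously and strictly from $\infty$ to $E_0$. This shows that (2) has a unique solution $g$, which we now fix.

Since $G$ is differentiable at $g$, Chernoff's bound gives $H\to\mathcal H(g)$ in $\mathbb P_g$-probability. The density $d\mathbb P^E/d\mathbb P_g$ is proportional to
$$\mathbf 1\{H<E\}\,e^{\psi_N(H)/\omega},\qquad\psi_N(z)=m_N\omega\log(E-z)+gz .$$
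The maximum of $\psi_N$ is attained at $E-m_N\omega/g$, which tends to $E-dv/(2g)=\mathcal H(g)$. Hence $\psi_N(H)-\max\psi_N\to0$ in $\mathbb P_g$-probability.

The normalizing constant is therefore at least $e^{\max\psi_N/\omega-o(N)}$, and so
$$d\mathbb P^E/d\mathbb P_g\le e^{o(N)}.$$
Thus the exponential bounds of Theorem 4(a) and Theorem 3(b) pass to $\mathbb P^E$. The continuity of $t\mapsto h_{K_t}$ completes the proof. ∎

## 9. Limits of the results

The results concern equilibrium measures and give no rate of convergence to equilibrium. Unlike [BM], we do not address uniqueness of the invariant measure for the Newtonian dynamics.

The critical case $\sigma=1$ is settled at fixed $g$, where the body sinks by Theorem 4. It remains open when $g$ grows quickly with $N$. The exponent $1/4$ is not claimed to be optimal.
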